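\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\qs}{\mathbb{Q}}
\newcommand{\GF}{\mathbb{F}}
\newcommand{\GK}{\mathbb{K}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\DT}{\dot T_1}
\newcommand{\tJ}{\widetilde J}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Three-coloured triangulations by hand]
{The 3-state Potts model on planar triangulations:\\ a short solution by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_i(\nu,w)$ count $3$-coloured planar near-triangulations of outer degree $i$ by monochromatic edges and vertices. Bousquet-M\'elou and Notarantonio proved, using computer algebra, that the series $T_i$ all have degree $11$ and lie in a single extension of $\qs(\nu,w)$ of that degree. We give a short proof that needs no computer and starts from the deletion--contraction equation of the model. We show that each $T_i$ is a polynomial in two series, which are defined by one cubic and one quartic equation. The two curves have one simple intersection at infinity, and the degree is $3\times4-1$.
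\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Tutte~\cite{tutte-census}, many families of planar maps have been found to have algebraic generating functions. The usual method is to delete the root edge and to solve the resulting functional equation, in which an auxiliary (\emph{catalytic}) variable records the degree of the root face. For coloured maps one must also contract the root edge. The equation then has two catalytic variables, and is much harder to solve.

\medskip
\paragraph{\bf The Potts model.}
In the $q$-state Potts model, each vertex of a map receives one of $q$ colours, and each edge whose ends have the same colour receives a weight $\nu$. Tutte treated the case $\nu=0$ for triangulations by a method of \emph{invariants}, surveyed in~\cite{tutte-revisited}. Bernardi and Bousquet-M\'elou extended this method to all $\nu$. They proved that the generating function is algebraic for certain values of $q$, among them $q=3$~\cite{BeBM11}, and differentially algebraic in general~\cite{BeBM17}. In physics, the model has been studied through matrix integrals~\cite{daul,eynard-bonnet,zinn-justin,ANW,kulanthaivelu}.

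\medskip
\paragraph{\bf Three states.}
For $q=3$ the degree of the generating function remained unknown for fifteen years, until Bousquet-M\'elou and Notarantonio proved the following result~\cite[Thm.~1]{BMN}. The definitions are given in Section~\ref{sec:prelim}.

\begin{Theorem}\label{thm:main}
Let $T_i\equiv T_i(\nu,w)$ be the generating function of $3$-coloured near-triangulations of outer degree $i$, where $w$ marks vertices and $\nu$ marks monochromatic edges. There is an extension of $\qs(\nu,w)$ of degree $11$ that contains $T_i$ for every $i\ge1$, and each of these series has degree exactly~$11$.
\end{Theorem}

Their proof starts from a system of eight polynomial equations, which comes from the theory of invariants of~\cite{BeBM11,BeBM17}. They solve it on a computer by iterated resultants, involving polynomials with more than a thousand terms. They then use a singularity analysis to show that no $T_i$ is rational.

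We give a proof in which every calculation can be done by hand. Throughout the paper,
\[
\GF=\qs(\nu),\qquad \beta=\nu-1,\qquad \alpha=\nu/\beta,\qquad \mu=\alpha(2-\alpha).
\]
Theorem~\ref{thm:main} will follow from an explicit description of the extension.

\begin{Theorem}\label{thm:param}
There is a unique pair $(h,r)$ of series in $\GF[[w]]$, with constant terms $\alpha$ and $0$ respectively, such that
\begin{align}
(\alpha-1)^2&=(h-1)^2-2r(r+4h)+12rh(r+h),\label{eq:cubic}\\
4\alpha^3w&=r\big(r^3+6rh^2+2h^3-2h(r+h)\big).\label{eq:quartic}
\end{align}
Each $T_i$ belongs to $\GF[h,r]$, and the field $\GK=\GF(h,r)$ has degree $11$ over $\GF(w)$.
\end{Theorem}

As a complement, we show in Section~\ref{sec:T1} that $\partial_wT_1=(1-h/\alpha)/2$. Hence the minimal polynomial of $\partial_wT_1$, which has $117$ monomials~\cite{BMN}, results from eliminating $r$ between \eqref{eq:cubic} and~\eqref{eq:quartic}.

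\medskip
\paragraph{\bf Relation to earlier work.}
The only enumerative result that we quote is the deletion--contraction equation of~\cite[Prop.~2]{BeBM11}. Our first step, Lemma~\ref{lem:kernel}, is the case $q=3$ of a kernel calculation from the same paper, and we prove it in full. The earlier proof goes on to construct a second invariant, an equation in one catalytic variable, and a polynomial system. We need none of these, nor the general algebraicity theorem of~\cite{BMJ}. Instead, we observe that the relation given by the kernel has only one solution, and we write that solution down.

Two ideas behind the form of this solution come from the matrix model literature: the use of a square root as a variable, and the expectation that the underlying curve is rational (see~\cite{daul,zinn-justin,eynard-bonnet} and especially~\cite{ANW}). To our knowledge, the parametrization \eqref{eq:cubic}--\eqref{eq:quartic} is new.

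\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:eq} we derive a relation that characterizes the generating function, and in Section~\ref{sec:solution} we solve it. Section~\ref{sec:degree} determines the degrees and completes the proofs of both theorems. The last two sections contain complements.

\section{Preliminaries}\label{sec:prelim}

\subsection{Planar maps and the Potts model}
Our maps are connected, planar, and rooted at a corner. They may have loops and multiple edges, and the map with one vertex and no edge is allowed. The face containing the root corner is the \emph{outer face}, and the other faces are \emph{internal}. We write $\mathrm v(M)$ for the number of vertices of a map $M$, and $\mathrm d(M)$ for the degree of its outer face. A \emph{near-triangulation} is a map whose internal faces all have degree $3$.

Let $\mathrm P_M(\nu)$ be the sum, over all colourings of the vertices of $M$ with three colours, of $\nu$ raised to the number of monochromatic edges. As in~\cite{BMN}, we fix the colour of the root vertex and define
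\[
T(y)=\sum_{i\ge0}T_i\,y^i=\frac13\sum_M \mathrm P_M(\nu)\,w^{\mathrm v(M)}y^{\mathrm d(M)},
\]
where $M$ ranges over near-triangulations. By Euler's relation, such a map has $3(\mathrm v(M)-1)-\mathrm d(M)$ edges. Hence $T(y)\in\qs[\nu,y][[w]]$ and $T(y)=w+\LO(w^2)$.

\subsection{Power series}
We work in rings $A[[w]]$, and we use Hensel's lemma in the following form. Suppose that an equation, or a square system of equations, has at $w=0$ a solution in $A$ at which the Jacobian is invertible. Then it has exactly one solution in $A[[w]]$ with this constant term.

For an indeterminate $v$, let $A_v=\GF[v,(v-\alpha)^{-1}]$. Expanding each coefficient at $v=\infty$ embeds $A_v[[w]]$ in $\GF((1/v))[[w]]$. The notation $\LO(v^{-k})$ refers to this expansion and applies to each coefficient of $w$. By uniqueness, a solution given by Hensel's lemma in the first ring can be computed in the second.

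\section{Functional equations}\label{sec:eq}

\subsection{Two catalytic variables}
A \emph{quasi-triangulation} is a map in which each internal face is either a triangle or a digon incident to the root vertex. Let $Q\equiv Q(x,y)$ count these maps with the weight
\[
\tfrac13\,\mathrm P_M(\nu)\,w^{\mathrm v(M)-1}\,y^{\mathrm d(M)}\,x^{a}\,2^{b},
\]
where $a$ is the number of internal digons, and $b$ the number of those that are incident twice to the root vertex. Such a map has $3(\mathrm v(M)-1)+a-\mathrm d(M)$ edges, so that $Q\in\qs[\nu,y][[w,x]]$. Clearly $T(y)=w\,Q(0,y)$.

Deleting and contracting the root edge gives the following equation. It is~\cite[Prop.~2]{BeBM11} for $q=3$, with the edge and face variables set to $1$:
\begin{multline}\label{eq:Q}
Q=1+\frac{Q-1-yQ_1}{y}+x(Q-1)+xyQ_1Q+\beta y\,(2xQ_1+Q_2)\,Q\\
+y^2w\Big(3+\frac{\beta}{1-\nu x}\Big)Q(0,y)\,Q+\frac{\beta yw}{1-\nu x}\cdot\frac{Q-Q(0,y)}{x},
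\end{multline}
where $Q_1=[y^1]Q$ and $Q_2=[y^2]Q=(1-2\nu x)Q_1/\nu$.

\subsection{A relation between two branches}
We replace $y$ and $T(y)$ by
\begin{equation}\label{eq:J}
v=\alpha\Big(1-\frac2y\Big),\qquad J(v)=v^2+12\alpha^2\,yT(y).
\end{equation}
Call a series $F(v)$ \emph{admissible} if $F(v)=v^2+\sum_{m\ge1}f_m(v)w^m$, where each $f_m$ is a polynomial in $(v-\alpha)^{-1}$ over $\GF$ with no constant term. Since $y=2\alpha/(\alpha-v)$, the series $J$ is admissible.

Let $t$ be an indeterminate, and let $\xi\in\GF(t)[[w]]$ have constant term $t^2$. If $F$ is admissible, the equation $F(v)=\xi$ has unique solutions $v_+=t+\LO(w)$ and $v_-=-t+\LO(w)$ in $\GF(t)[[w]]$. We say that $F$ is \emph{balanced at $\xi$} if
\begin{equation}\label{eq:bal}
v_+^2-v_+v_-+v_-^2-\tfrac32(\xi+\mu)(v_++v_-)=3\xi-36\alpha^3w.
\end{equation}

\begin{Lemma}\label{lem:kernel}
The series $J$ is balanced at some $\xi=t^2+\LO(w)$.
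\end{Lemma}

\begin{proof}
Write
\[
u=1/y,\qquad G=yT(y),\qquad I=u^2-u+3G,\qquad \theta=x(1-\nu x)/\beta.
\]
Then $v=\alpha(1-2u)$ and $J=\alpha^2(4I+1)$. Equation~\eqref{eq:Q} reads $KQ=R$, where
\begin{align*}
uK&=u(1-u-x)-(x+1/\alpha)Q_1-(3+x/\theta)G-w/\theta,\\
R&=1-u-x-Q_1-G/\theta.
\end{align*}
Substitute $x=4\alpha^2\beta w/(\alpha^2-t^2)$. Then $Q$, $K$ and $R$ belong to $\GF(t)[u,1/u][[w]]$. The series $x$, $G$ and $Q_1$ are $\LO(w)$, the last one because $Q_1=T_1/w$ at $x=0$. Moreover $w/\theta=(\alpha^2-t^2)/(4\alpha^2)+\LO(w)$. Therefore
\[
4\alpha^2\,uK=t^2-v^2+\LO(w).
\]
Thus $K$ has two roots $v_\pm=\pm t+\LO(w)$, and $R=KQ$ vanishes at both of them.

At either root, the equation $uK-xR=0$ reads
\begin{equation}\label{eq:I}
I=x^2-x-Q_1/\alpha-w/\theta.
\end{equation}
The right-hand side does not involve $u$. Hence $J(v_+)=J(v_-)$, and we call this common value $\xi$.

Now use~\eqref{eq:I} to eliminate $Q_1$ from $R=0$. Since $(\alpha-1)x-\alpha x^2=\theta$, we obtain
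\[
u+G/\theta=1+\theta+\alpha I+\alpha w/\theta.
\]
As $3G=I-u^2+u$, this is
\[
u^2-(1+3\theta)u+3\theta(1+\theta+\alpha I)+3\alpha w-I=0.
\]
Multiply by $4\alpha^2$ and put $p=3\alpha\theta$. We find that $v_+$ and $v_-$ are the two roots of
\[
v^2+2pv+\tfrac43p^2+p(\xi+\mu)-\xi+12\alpha^3w.
\]
Hence $v_++v_-=-2p$ and $(v_++v_-)^2-3v_+v_-=-3p(\xi+\mu)+3\xi-36\alpha^3w$, which gives~\eqref{eq:bal}.
\end{proof}

\subsection{Uniqueness}

\begin{Lemma}\label{lem:unique}
Two admissible series that are balanced at the same $\xi$ are equal.
\end{Lemma}

\begin{proof}
Suppose that $F$ and $\widetilde F$ are two such series, and that $\widetilde F-F=f(v)w^m+\LO(w^{m+1})$ with $f\ne0$ and $m\ge1$. The corresponding roots satisfy
\[
\tilde v_\pm-v_\pm=\mp\frac{f(\pm t)}{2t}\,w^m+\LO(w^{m+1}).
\]
At $w=0$, the derivative of the left-hand side of~\eqref{eq:bal} with respect to $v_\pm$ is $-\frac32(t^2\mp2t+\mu)$. Subtracting the two instances of~\eqref{eq:bal} and extracting the coefficient of $w^m$ thus shows that
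\[
\varphi(t):=(t^2-2t+\mu)f(t)=(t-\alpha)(t-2+\alpha)f(t)
\]
is an even function of $t$. Its only possible finite pole is $\alpha$, so by evenness it is a polynomial. Since $f$ vanishes at infinity, this polynomial has degree at most $1$, and being even it is constant. Finally $\varphi(2-\alpha)=0$, because $f$ is regular at $2-\alpha$. Hence $f=0$, a contradiction.
\end{proof}

\section{Derivation of the series $\boldsymbol{T(y)}$}\label{sec:solution}

We now construct an admissible series that is balanced at every $\xi$. The reason behind the construction is simple: if three numbers $n_1,n_2,n_3$ have sum zero, then $n_1^2+n_1n_2+n_2^2$ is a symmetric function of all three. So a relation like~\eqref{eq:bal} can be obtained from two roots of a cubic equation.

\subsection{The series $\boldsymbol h$ and $\boldsymbol r$}
At $w=0$, the system \eqref{eq:cubic}--\eqref{eq:quartic} has the solution $(h,r)=(\alpha,0)$. The Jacobian matrix at this point is triangular, with diagonal entries $2(\alpha-1)$ and $2\alpha^2(\alpha-1)$. So $h$ and $r$ exist and are unique. Note that $r=2\nu w+\LO(w^2)$. Define
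\[
\kappa=2-h-2r,\qquad c=\kappa h-2r(h-r),\qquad g=12rh(r+h-1).
\]
Then \eqref{eq:cubic} and~\eqref{eq:quartic} take the form
\begin{equation}\label{eq:system}
c-g=\mu,\qquad c^2+\tfrac43g-\kappa^2h(h-4r)=16\alpha^3w.
\end{equation}
To check the second equation, note that its left-hand side equals
\[
4r\big(h\kappa(2-2h-r)+r(h-r)^2+4h(r+h-1)\big),
\]
which expands to four times the right-hand side of~\eqref{eq:quartic}.

\subsection{A cubic equation}
Let
\begin{align*}
P(z,s)&=hz^3-sz^2-(h-4r)z+s=(hz-s)(z^2-1)+4rz,\\
n(z,s)&=\frac{s^2}{z}+\kappa hz+\Big(2r-\frac23\Big)s.
\end{align*}
Both functions change sign under $(z,s)\mapsto(-z,-s)$.

\begin{Lemma}\label{lem:cubic}
Let $s\neq0$, let $z_1,z_2,z_3$ be the roots of $P(\cdot,s)$, and let $n_j=n(z_j,s)$. Then
\[
n_1^2+n_1n_2+n_2^2=(s^2+c)^2+\tfrac43(s^2+g)-16\alpha^3w.
\]
\end{Lemma}

\begin{proof}
From the coefficients of $P$ we read
\[
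\sum z_j=\frac sh,\qquad \sum z_j^2=\frac{s^2}{h^2}+\frac{2(h-4r)}h,\qquad
\sum\frac1{z_j}=\frac{h-4r}s,\qquad \sum\frac1{z_j^2}=\frac{(h-4r)^2}{s^2}+2.
\]
Hence $\sum(s^2/z_j+\kappa hz_j)=(2-6r)s$, so that $n_1+n_2+n_3=0$. Furthermore,
\[
\sum n_j^2=2s^4+\Big((h-4r)^2+6\kappa h+\kappa^2-\tfrac13(2-6r)^2\Big)s^2+2\kappa^2h(h-4r).
\]
The coefficient of $s^2$ expands to $8h-4h^2-16rh+8r^2+\frac83=4c+\frac83$. Therefore
\[
n_1^2+n_1n_2+n_2^2=\tfrac12\sum n_j^2=s^4+\big(2c+\tfrac43\big)s^2+\kappa^2h(h-4r),
\]
and we conclude with the second equation of~\eqref{eq:system}.
\end{proof}

\subsection{The solution}
Let $s$ be an indeterminate. At $w=0$, the polynomial $P(\cdot,s)$ has the root $1$, and its derivative there is $2(\alpha-s)$, a unit of $A_s$. So $P(\cdot,s)$ has a unique root $Z(s)=1+\LO(w)$ in $A_s[[w]]$. Define
\begin{equation}\label{eq:V}
V(s)=\tfrac32\big(s^2+c-n(Z(s),s)\big)\in A_s[[w]].
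\end{equation}
At $w=0$ we have $Z=1$, $r=0$ and $c=\kappa h$, so that $V(s)=s+\LO(w)$. Hence $V$ has a compositional inverse $S(v)=v+\LO(w)$ in $A_v[[w]]$. Our candidate is
\[
\tJ(v)=S(v)^2+g.
\]

\begin{Lemma}\label{lem:adm}
The series $\tJ$ is admissible, and its expansion in $1/v$ has coefficients in $\qs[h,r]$.
\end{Lemma}

\begin{proof}
Write $1/Z=1+\eta$. The equation $P(Z,s)=0$ becomes
\[
2\eta+3\eta^2+\eta^3=\frac1s\big(-4r+(h-4r)(2\eta+\eta^2)\big).
\]
It determines $\eta$ as a power series in $1/s$ with coefficients in $r\,\qs[h,r]$. The first terms give
\[
\frac1Z=1-\frac{2r}s-\frac{2r(h-r)}{s^2}-\frac{2rh^2}{s^3}+\LO(s^{-4}),\qquad Z=1+\frac{2r}s+\LO(s^{-2}).
\]
Since $2rh(\kappa-h)=-g/3$, it follows that
\[
n(Z,s)=s^2-\frac23s+c-\frac g{3s}+\LO(s^{-2}),\qquad V(s)=s+\frac g{2s}+\LO(s^{-2}).
\]
Inverting gives $S(v)=v-g/(2v)+\LO(v^{-2})$, and all these expansions have coefficients in $\qs[h,r]$. Thus $\tJ(v)-v^2=\LO(1/v)$. This difference also lies in $wA_v[[w]]$. An element of $A_v$ that vanishes at infinity is a polynomial in $(v-\alpha)^{-1}$ with no constant term, so $\tJ$ is admissible.
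\end{proof}

\begin{Proposition}\label{prop:solution}
We have $J=\tJ$. In particular, $T_i\in\GF[h,r]$ for all $i$.
\end{Proposition}

\begin{proof}
Take $\xi$ as in Lemma~\ref{lem:kernel}, and let $\sigma=t+\LO(w)$ be the square root of $\xi-g$ in $\GF(t)[[w]]$. The two solutions of $\tJ(v)=\xi$ are $v_\pm=V(\pm\sigma)$. Put $Y=\sigma^2+c$, so that $Y=\xi+\mu$ by~\eqref{eq:system}.

The series $z_1=Z(\sigma)$ and $z_2=-Z(-\sigma)$ are roots of $P(\cdot,\sigma)$. They are distinct, as their constant terms are $1$ and $-1$. By~\eqref{eq:V} and the oddness of $n$,
\[
n(z_1,\sigma)=Y-\tfrac23v_+,\qquad n(z_2,\sigma)=-\big(Y-\tfrac23v_-\big).
\]
Lemma~\ref{lem:cubic} now gives
\[
Y^2-\tfrac23Y(v_++v_-)+\tfrac49\big(v_+^2-v_+v_-+v_-^2\big)=Y^2+\tfrac43\xi-16\alpha^3w,
\]
which is~\eqref{eq:bal}. So $\tJ$ is admissible and balanced at $\xi$, and $J=\tJ$ by Lemma~\ref{lem:unique}.

By~\eqref{eq:J} and Lemma~\ref{lem:adm}, the series $12\alpha^2yT(y)$ is a power series in $1/v$ with coefficients in $\qs[h,r]$. Since $1/v=y/(\alpha(y-2))$, its coefficients as a series in $y$ lie in $\GF[h,r]$.
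\end{proof}

\section{The degree}\label{sec:degree}

\subsection{The field $\GK$}
We use a standard fact on function fields in one variable~\cite[Thm.~1.4.11]{stichtenoth}: if $\GK/\GF$ is such a field and $w\in\GK$ is transcendental over $\GF$, then $[\GK:\GF(w)]$ is the degree of the divisor of poles of $w$.

\begin{Proposition}\label{prop:degree}
The field $\GK=\GF(h,r)$ has degree $11$ over $\GF(w)$.
\end{Proposition}

\begin{proof}
Regard $h$ and $r$ for a moment as coordinates in the plane. Equation~\eqref{eq:cubic} defines the cubic curve
\[
\mathcal C:\qquad 2(6h-1)\,r^2+4h(3h-2)\,r+h^2-2h+\mu=0.
\]
As a polynomial in $r$, the left-hand side has coprime coefficients and discriminant $4\Delta$, where
\[
\Delta=4h^2(3h-2)^2-2(6h-1)(h^2-2h+\mu).
\]
The polynomial $\Delta$ has degree $1$ in $\mu$ and is not divisible by $6h-1$, so it is irreducible in $\qs[\mu,h]$. As $\mu$ is transcendental over $\qs$, it has four distinct roots in $h$, and is not a square. Hence $\mathcal C$ is absolutely irreducible. By~\eqref{eq:quartic}, the field $\GK$ contains the transcendental element $w$. It is therefore the function field of $\mathcal C$.

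Since $w$ is a polynomial in $h$ and $r$, its poles lie at infinity. The terms of degree $3$ in~\eqref{eq:cubic} are $12rh(r+h)$. So the line at infinity meets $\mathcal C$ transversally, at three smooth points defined over $\GF$. At each point, one of the three forms $h$, $r+h$, $r$ is regular, and the other two have a simple pole. We read off the order of the pole of $w$ from~\eqref{eq:quartic}.
\begin{itemize}
\item Where $h$ is regular, $4\alpha^3w\sim r^4$. The pole has order $4$.
\item Where $r+h$ is regular, $4\alpha^3w\sim(1+6-2)r^4=5r^4$. The pole has order $4$.
\item Where $r$ is regular, dividing~\eqref{eq:cubic} by $h^2$ shows that $r$ takes the value $-1/12$. Hence $4\alpha^3w\sim-h^3/6$, and the pole has order $3$.
\end{itemize}
The divisor of poles of $w$ has degree $4+4+3=11$.
\end{proof}

This completes the proof of Theorem~\ref{thm:param}.

\subsection{The series $\boldsymbol{T_i}$ are not rational}

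\begin{Lemma}\label{lem:irrational}
For $i\ge1$, the series $T_i$ does not belong to $\qs(\nu,w)$.
\end{Lemma}

\begin{proof}
Let $B_j(w)=T_j(1,w)$. This series counts near-triangulations of outer degree $j$ with the weight $3^{\mathrm v(M)-1}w^{\mathrm v(M)}$. The following inequalities hold coefficientwise:
\[
B_j\le B_{j-1}\quad(j\ge2),\qquad B_i^2\le wB_{2i},\qquad w^{i+1}\le B_{2i}.
\]
For the first one (a construction also used in~\cite{BMN}), add an edge in the outer face so that it forms a triangle with the first two edges of the contour, and make it the first edge of the new contour. Deleting this edge recovers the original map. For the second one, glue two maps of outer degree $i$ at their root corners. Cutting at the root corner and at the corner $i$ steps further recovers the pair. For the third one, take a path with $i$ edges. Together they give
\[
w^{i+1}\le B_i,\qquad B_i^2\le wB_i.
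\]

Suppose that $T_i$ is rational, and write it as a quotient of coprime polynomials in $\nu$ and $w$. Since $T_i\in\qs[\nu][[w]]$, the denominator is not divisible by $\nu-1$. So $B_i$ is rational, and has a positive radius of convergence $\rho$. For real $w\in(0,\rho)$, the above inequalities give $w^{i+1}\le B_i(w)\le w$. Hence $\rho\le1$, and $|B_i|\le1$ on the open disc of convergence. But a rational series with a finite radius of convergence has a pole on its circle of convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:solution} and~\ref{prop:degree}, every $T_i$ lies in the extension $\GK$ of $\qs(\nu,w)$, which has degree $11$. The degree of $T_i$ divides the prime $11$, and it is not $1$ by Lemma~\ref{lem:irrational}.
\end{proof}

\section{The series $\boldsymbol{T_1}$}\label{sec:T1}

This section is not needed for the two theorems. It connects our parametrization with the explicit equation of~\cite{BMN}, where it was discovered that $\DT=\partial_wT_1$ is a convenient generator of the extension.

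\begin{Proposition}\label{prop:T1}
We have $\DT=(1-h/\alpha)/2$.
\end{Proposition}

\begin{proof}
Take $z$ as the independent variable and solve $P(z,s)=0$ for $s$. Set
\[
s=hz+\frac{4rz}{z^2-1},\qquad n=n(z,s),\qquad \xi=s^2+g,\qquad v=\tfrac32(\xi+\mu-n),\qquad u=\frac{\alpha-v}{2\alpha}.
\]
These are polynomials in $z$ and $(z^2-1)^{-1}$ over $\GF((w))$. The function $n$ is odd and $\xi$ is even. Denote $\partial_z$ by a prime and $\partial_w$ by a dot. Then
\[
\Omega:=\dot\xi v'-\xi'\dot v=\tfrac32\big(\xi'\dot n-\dot\xi n'\big)
\]
is an even rational function of $z$, whose finite poles lie in $\{1,-1\}$.

At $z=\infty$ we have $hz=s-4rh/s+\LO(s^{-3})$, whence $\frac34n=s+g/(2s)+\LO(s^{-3})$. Thus $\xi-(3n/4)^2=\LO(z^{-2})$. Replacing $\xi$ by this difference does not change $\xi'\dot n-\dot\xi n'$, so $\Omega=\LO(z^{-2})$.

At $z=1$, the functions $s$ and $u$ have simple poles. As Laurent series in $z-1$, we have $z=Z(s)$ and $v=V(s)$, hence $\xi=J(v)$ by Proposition~\ref{prop:solution}. The chain rule and~\eqref{eq:J} give
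\[
\Omega=(\partial_wJ)(v)\,v'=-24\alpha^3\Big(\frac1u+\frac{\DT}{u^2}+\LO(u^{-3})\Big)u'.
\]
So $\Omega$ has a simple pole at $1$ with residue $24\alpha^3$, and therefore $\Omega=48\alpha^3/(z^2-1)$. Integrating the last display, we obtain
\[
\frac{z+1}{z-1}=C\big(u-\DT+\LO(1/u)\big)
\]
for some $C$ independent of $z$. On the other hand, the definition of $s$ and the estimate $s=v+\LO(1/v)$ give
\[
r\,\frac{z+1}{z-1}=s-h+\LO(1/s)=-2\alpha\Big(u-\frac{\alpha-h}{2\alpha}\Big)+\LO(1/u).
\]
Comparing the two expansions proves the proposition.
\end{proof}

Since $[\GK:\GF(h)]=2$ and $[\GK:\GF(w)]=11$, we have $\GK=\GF(w,\DT)$. Hence the irreducible relation between $\DT$ and $w$ has degree $11$ in $\DT$ and degree $2$ in $w$. It has genus $1$, because $\GK=\GF(h,\sqrt\Delta)$ and $\Delta$ is a square-free quartic. These facts were obtained by computer in~\cite{BMN}.

As a check, take $\nu=2$, so that $\alpha=2$. Equations \eqref{eq:cubic} and~\eqref{eq:quartic} give
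\[
r=4w+472w^2+\LO(w^3),\qquad h=2-64w-4656w^2+\LO(w^3).
\]
Hence $T_1=8w^2+388w^3+\LO(w^4)$, which agrees with the direct count of maps with at most three vertices given in~\cite[Sec.~2.2]{BMN}.

\section{Final comments}

\paragraph{\bf Where the cubic comes from.}
The proof does not depend on how $P$ and $n$ were found, but their origin may be of interest. In the polynomial system of~\cite{BeBM17,BMN}, the four double roots indicate, through the Riemann--Hurwitz formula, that the curve traced by $(v,J(v))$ is rational. They also indicate that it is a threefold cover of the line with coordinate $s=\sqrt{J-g}$, and that it has an involution above $s\mapsto-s$. Placing the three poles of $s$ at $1$, $-1$ and $\infty$ leads to $P$. Asking for an odd function with trace zero and the right poles leads to $n$. Matching the expansion $J=v^2+\LO(1/v)$ and the relation~\eqref{eq:bal} then produces \eqref{eq:cubic} and~\eqref{eq:quartic}.

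\medskip
\paragraph{\bf Further questions.}
We have not revisited the singularity analysis of~\cite{BMN}, which is a separate result. It may become lighter when phrased in terms of the critical points of $w$ on the cubic $\mathcal C$. Proposition~\ref{prop:T1} gives $h$ a combinatorial meaning, in terms of maps with a marked vertex. It would be interesting to find one for $r$, and to derive the system \eqref{eq:cubic}--\eqref{eq:quartic} bijectively.

\end{document}
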